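# A short proof that fixed-profile soliton resolution fails for the three-dimensional quintic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Holmer and Shen constructed a bounded forward-global solution of $\square u=u^5$ in three space dimensions whose single soliton changes shape forever. We give a short proof of their theorem in its full quantitative form. We surround the soliton with weak standing waves whose pressures cancel. On this background the linearized problem is surjective, and one Newton iteration makes the soliton follow any prescribed slow path. We need no nondegeneracy, no threshold expansion, no decay estimate for the linearized flow and no modulation analysis. As a result, counterexamples exist in every sign-changing conformal class.

## 1. Introduction

### 1.1. Results

We consider real solutions of
$$\square u=\partial_t^2u-\Delta u=u^5,\qquad x\in\mathbb R^3,$$
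with $\vec u=(u,\partial_tu)$ continuous in $\mathcal H=\dot H^1\times L^2$ and $u\in L^5_{t,\rm loc}L^{10}_x$. A *free wave* is a finite-energy solution of $\square v=0$. We write $\rho=(1+|x|^2)^{1/2}$.

A *stationary state* is a nonzero $Q\in\dot H^1$ with $-\Delta Q=Q^5$. Its *monopole* is $\lim_{|x|\to\infty}|x|Q(x)$. The Möbius group $G$ of $\mathbb S^3=\mathbb R^3\cup\{\infty\}$ acts by $\sigma Q=|\det D\sigma^{-1}|^{1/6}\,Q\circ\sigma^{-1}$. This action preserves stationary states and the norms of $\dot H^1$ and $L^6$. The subgroup fixing $\infty$ is the group $\mathrm{Sim}$ of similarities.

A *fixed-profile resolution* of $u$ along $t_n\to\infty$ is a decomposition
$$\vec u(t_n)=\vec v_L(t_n)+\sum_{j=1}^JS_{j,n}\vec P_j+o_{\mathcal H}(1).\tag{1.1}$$
Here $v_L$ is a free wave, $J\ge0$, and the $\vec P_j$ are the data of fixed nonzero traveling waves. The $S_{j,n}$ are similarities whose scales $\lambda_{j,n}$ and centers $a_{j,n}$ satisfy
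$$\frac{\lambda_{i,n}}{\lambda_{j,n}}+\frac{\lambda_{j,n}}{\lambda_{i,n}}+\frac{|a_{i,n}-a_{j,n}|^2}{\lambda_{i,n}\lambda_{j,n}}\to\infty\qquad(i\ne j).\tag{1.2}$$

**Theorem 1.** *Let $Q$ be any sign-changing stationary state with nonzero monopole, and let $e=(1,0)\in\mathbb R^2$. There is a smooth chart $\{Q_p:p\in\mathbb R^3,\ |p|<\delta\}\subset GQ$ with $Q_0=Q$ and the following property. For each sufficiently small $d>0$ there are a global solution $u$, a $C^1$ path $p$ and a free wave $v_+$ such that*
$$\|\vec u(0)-(Q,0)\|_{\mathcal H}+\|\vec v_+(0)\|_{\mathcal H}\lesssim d^3,\qquad\sup_t\|\vec u(t)\|_{\mathcal H}<\infty,$$
$$\|p\|_\infty\le d,\qquad\vec u(t)=(Q_{p(t)},0)+\vec v_+(t)+o_{\mathcal H}(1)\quad(t\to\infty).$$
*For $T_j=4^jd^{-5}$, we have*
$$Q_{p(T_{2k})}\to Q,\quad Q_{p(T_{2k+1})}\to Q_{(de,0)}\ \text{ in }\dot H^1,\qquad\operatorname{dist}_{\dot H^1}(Q_{(de,0)},\mathrm{Sim}\cdot Q)\gtrsim d.$$
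*The solution has no fixed-profile resolution along $t_n=T_n$, and hence none for all late times.*

*Moreover, there exists such a state $Q$ for which $Q_p$ and $u$ are even separately in $x_1$ and $x_2$.*

With the state in the last sentence, this is Theorem 1.1 of Chen, Holmer and Shen [4]. We deduce it from the following result.

**Theorem 2.** *Let $\Gamma\subset O(3)$ be a finite group. Let $Q_s$, $|s|\le s_0$, be $\Gamma$-invariant stationary states, smooth in $(s,x)$. Assume that $Q=Q_0$ has nonzero monopole and that*
$$|\partial_sQ_s|+|\partial_s^2Q_s|\lesssim\rho^{-2}.\tag{1.3}$$
*Then there are $d_*,T_*,C>0$ with the following property. Let $T\ge T_*$, and let $s\in C^2(\mathbb R)$ vanish for $t\le0$ and satisfy*
$$|s|\le d_*,\qquad|s'|\le(T+|t|)^{-1},\qquad|s''|\le(T+|t|)^{-2}.\tag{1.4}$$
*Then there are a $\Gamma$-invariant global solution $u$ and a free wave $v_+$ with*
$$\sup_t\|\vec u(t)-(Q_{s(t)},0)\|_{\mathcal H}\le CT^{-1/6},\qquad\lim_{t\to\infty}\|\vec u(t)-(Q_{s(t)},0)-\vec v_+(t)\|_{\mathcal H}=0.$$

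### 1.2. Previous work and what is new

Soliton resolution holds for radial solutions [11], and along some sequence of times for all bounded solutions [10]. Duyckaerts, Kenig and Merle conjectured that one list of profiles serves for all sequences (see [4, §1.1]). Chen, Holmer and Shen disproved this in dimension five [5] and in dimension three [4]. Another three-dimensional construction of theirs, with an odd core, is in [6]. In [7, Proposition 2.6] they also produce recurrent motion along analytic arcs of degenerate states. That statement concerns arcs transverse to the conformal orbits, which they conjecture do not exist.

The proof in [4] has five main parts:

1. It computes the kernel of the linearized operator at one particular state.
2. It expands the resolvent at a threshold with both eigenvalues and a resonance, and derives a decay estimate.
3. It builds a train of wave packets on geometrically growing time blocks.
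4. It modulates the core so as to cancel the threshold terms.
5. It closes a coupled contraction by means of a momentum identity.

The new contribution here is a proof that needs none of these steps. The path is prescribed in advance, and the nonlinear construction uses only weighted supremum bounds. Lemma 4 lets us control the kernel without computing it. This is why Theorem 1 holds for every sign-changing state with nonzero monopole, and every sign-changing conformal class contains such a state. We do not treat the separate positive result [4, Theorem 1.2].

Several ideas come from [4, 5]: moving the core by the quadratic effect of radiation, expressing that effect through positively spanning line integrals, using a conformal curve with fixed monopole, and comparing two subsequences at the end. Lemma 3 is a simple form of the Wiener argument of Beceanu and Goldberg [3]. Pillai [14] used free radiation to drive the resonance direction. Linearizing at a nonzero background to gain surjectivity is in the spirit of Coron's return method [8]. No result of these works is used in our proofs.

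### 1.3. The idea

Put $V=5Q^4$. Inserting $u=Q+\omega\phi+\omega^2\psi$ with a small constant $\omega$ gives, to second order,
$$(\square-V)\phi=0,\qquad(\square-V)\psi=10Q^3\phi^2.\tag{1.5}$$
For functions bounded in time, the only obstruction to solving the second equation lies at time frequency zero, where it is finite-dimensional (Section 2). We take for $\phi$ a sum of standing waves whose contributions to the obstruction span it and add up to zero. Varying their amplitudes then absorbs any small extra force (Section 3).

Finally we replace the constant $\omega$ by $(T+|t|)^{-2/3}$ (Section 4). This function is square integrable, so the radiation has finite energy. Its square is much larger than $|s''|+|s'|^2$, so the inertia of the moving core is only a small extra force.

### 1.4. Classical facts

Besides textbook analysis, we use the following.

**(F1) Regularity** [15]. Under stereographic projection, stationary states correspond to nonzero $H^1$ solutions of $(-\Delta_{\mathbb S^3}+\frac34)q=q^5$, and these are smooth. Hence $|\partial^\alpha Q|\lesssim\rho^{-1-|\alpha|}$, the Kelvin transform $Q^*(x)=|x|^{-1}Q(x/|x|^2)$ is smooth, and the monopole of $Q$ is $Q^*(0)$.

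**(F2) Nonzero frequencies** (Agmon [1], Kato [13]). For real $k$, let $R_k$ be convolution with $e^{-ik|x|}/(4\pi|x|)$. Then $\|\rho^{-1}R_kf\|_2\lesssim|k|^{-1}\|\rho f\|_2$ for $|k|\ge1$. If $V$ is real, smooth and $O(\rho^{-4})$, and $k\ne0$, then $I-VR_k$ is injective on $\rho^{-1}L^2$. The last statement is the absence of positive eigenvalues.

**(F3) Unique continuation** [2]. A nonzero solution of $-\Delta Z=WZ$ on $\mathbb R^3$, with $W$ smooth, cannot vanish to infinite order at a point.

**(F4) Bernstein's inequality.** Let $h$ be a bounded continuous function on $\mathbb R$ whose *spectrum*, the support of its Fourier transform, lies in $[k-\varepsilon,k+\varepsilon]$. Then $|h(t-r)-e^{-ikr}h(t)|\le\varepsilon|r|\,\|h\|_\infty$.

**(F5) Dispersion.** A free wave satisfies $\|v(t)\|_6\to0$. If $S_n$ leaves every compact subset of $\mathrm{Sim}$, then $S_nf\rightharpoonup0$ for every $f\in L^6$.

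We also note that if $h=O(\rho^{-1})$ and $\Delta h=O(\rho^{-5})$, then Liouville's theorem gives
$$h=R_0(-\Delta h),\qquad\lim_{|x|\to\infty}|x|h(x)=-\frac1{4\pi}\int\Delta h.\tag{1.6}$$

## 2. The linearized wave operator

In Sections 2–4 we fix the data of Theorem 2 and put $V=5Q^4$.

Let $B$ be the space of continuous $\Gamma$-invariant functions $f:\mathbb R^3\to\mathbb C$ with $\|f\|=\sup\rho^{7/2}|f|<\infty$. Let $Y=C_b(\mathbb R;B)$, with the supremum norm. A continuous invariant function of $(t,x)$ that is $O(\rho^{-4})$ locally uniformly in $t$ is continuous with values in $B$. This remark settles continuity for all products below, so we only check bounds.

For $f\in Y$, the retarded and advanced potentials are
$$Rf(t,x)=\int\frac{f(t-|x-y|,y)}{4\pi|x-y|}\,dy,\qquad R^\dagger f(t,x)=\int\frac{f(t+|x-y|,y)}{4\pi|x-y|}\,dy.$$
Both solve $\square w=f$ in distributions. Put $E=R^\dagger-R$ and $K=VR$. Splitting the integral at $|y|=|x|/2$ and $|y|=2|x|$ gives
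$$\int\frac{(1+|x-y|)^\beta}{|x-y|}\,\rho(y)^{-7/2}\,dy\lesssim\rho(x)^{\beta-1}\qquad(0\le\beta\le4/3).\tag{2.1}$$
In particular $|Rf|+|R^\dagger f|\lesssim\rho^{-1}\|f\|$, and $K$ is bounded on $Y$.

The operator $K_k=VR_k$ is compact on $B$ by the Arzelà–Ascoli theorem. Since $B\subset\rho^{-1}L^2$, (F2) shows that $I-K_k$ is invertible on $B$ for $k\ne0$. Operators on $B$ act on $Y$ at each time separately.

For a closed set $\Sigma\subset\mathbb R$, let $Y(\Sigma)$ be the closed subspace of those $f\in Y$ for which every $f(\cdot,x)$ has spectrum in $\Sigma$. It is preserved by every bounded operator that commutes with convolutions in time. By (F4),
$$|Rf-R_kf|+|R^\dagger f-R_{-k}f|\lesssim\varepsilon\|f\|\qquad\text{for }f\in Y([k-\varepsilon,k+\varepsilon]).\tag{2.2}$$

Fix a real even $\chi_0\in C_c^\infty(-1,1)$ with $\chi_0(0)=1$. Let $\chi$ be the Fourier multiplier $\chi_0(k/\Lambda)$ in the time variable.

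Finally, let $\mathcal Z$ be the space of real $\Gamma$-invariant solutions $Z=O(\rho^{-1})$ of $-\Delta Z=VZ$, and let
$$\mathcal N=\Big\{Z\in\mathcal Z:\int VZ=0\Big\}.$$
By (1.6), these are the elements of $\mathcal Z$ with zero monopole.

**Lemma 3.**

(a) *For large $\Lambda$, the operator $M=I-K(1-\chi)$ is invertible on $Y$, and its Neumann series converges.*

(b) *For every $\varepsilon>0$, the range of $I-K$ contains $Y(\{|k|\ge\varepsilon\})$.*

(c) *The space $\mathcal N$ is finite-dimensional. A real $h\in B$ has the form $(I-K_0)f-bV$, with $f\in B$ real and $b\in\mathbb R$, if and only if $\int hZ=0$ for all $Z\in\mathcal N$.*

*Proof.* (a) Let $R^{(n)}$ be the part of $R$ where $|x-y|<n$. Then $\|K-VR^{(n)}\|\lesssim1/n$. By Kirchhoff's formula,
$$R^{(n)}f(t)=\int_0^n\frac{\sin rD}{D}f(t-r)\,dr,\qquad D=\sqrt{-\Delta}.$$
Thus $R^{(n)}$ maps $C_b(\mathbb R;H^m)$ boundedly into $C_b(\mathbb R;H^{m+1})$, and $\partial_tR^{(n)}$ is bounded on $C_b(\mathbb R;H^m)$. Since $B\subset L^2$ and $H^2\subset L^\infty$, the operator $\partial_t(VR^{(n)})^3=V\,\partial_tR^{(n)}\,(VR^{(n)})^2$ is bounded on $Y$.

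We also have $\|(1-\chi)f\|\lesssim\min(\|f\|,\Lambda^{-1}\|\partial_tf\|)$, and $\chi$ commutes with $K$. Therefore
$$\|(K(1-\chi))^3\|\lesssim n^{-1}+C_n\Lambda^{-1}.$$
Choosing first $n$ and then $\Lambda$ large makes the left side less than $1$.

(b) On $Y(\{|k|\ge\Lambda\})$ we have $I-K=M$, which is invertible there by (a). For $k\ne0$, (2.2) shows that $I-K$ is within $O(\delta)$ of the invertible operator $I-K_k$ on $Y([k-\delta,k+\delta])$. Hence it is invertible there for some $\delta=\delta(k)>0$. A finite smooth partition of unity in $k$ writes each element of $Y(\{|k|\ge\varepsilon\})$ as a sum of elements of these subspaces.

(c) We work with real functions. By (1.6), $Z\mapsto VZ$ is a bijection from $\mathcal Z$ onto $\ker(I-K_0)$, with inverse $R_0$. By the Fredholm alternative, the range of $I-K_0$ has finite codimension $\dim\mathcal Z$. Each $Z\in\mathcal Z$ annihilates this range, because $R_0$ is symmetric. So the range is exactly the annihilator of $\mathcal Z$. Adding the line $\mathbb RV$ gives the annihilator of $\mathcal N$. ∎

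Fix $\Lambda$ as in (a), and write $Y_\Lambda=Y(\{|k|\ge\Lambda\})$. For $g\in Y_\Lambda$, put
$$\Phi g=Eg+RM^{-1}VEg.$$
The function $f=M^{-1}VEg$ lies in $Y_\Lambda$, so $(I-K)f=VEg$. Thus $(\square-V)\Phi g=0$, and $|\Phi g|\lesssim\rho^{-1}\|g\|$.

The version of $\Phi$ at a single frequency $k>\Lambda$ is
$$\Phi_k=E_k+R_k(I-K_k)^{-1}VE_k,\qquad E_k=R_{-k}-R_k.$$
If $g\in Y([k-\varepsilon,k+\varepsilon])$ with $0\le\varepsilon\le k-\Lambda$, then $f$ lies in the same space. By (2.2), $(I-K_k)f=VE_kg+O(\varepsilon\|g\|)$ in $Y$. A second use of (2.2) gives
$$|\Phi g-\Phi_kg|\le C_k\,\varepsilon\|g\|.\tag{2.3}$$

## 3. Standing waves in balance

**Lemma 4.** *If $0\ne Z\in\mathcal N$, then $Q^3Z$ has positive integral over some line.*

*Proof.* The Kelvin transform $Z^*$ is bounded and solves $-\Delta Z^*=5(Q^*)^4Z^*$ away from $0$. So it extends to a smooth solution, and $Z^*(0)=0$ by (1.6). By (F3), it has a first nonzero homogeneous Taylor term, of degree $n\ge1$. This term is harmonic because $\Delta Z^*=O(|x|^n)$. Since $Q^*(0)\ne0$, we obtain
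$$Q^3Z=|x|^{-2n-4}P(x)+O(|x|^{-n-5})\qquad(|x|\to\infty),$$
where $P\ne0$ is a homogeneous harmonic polynomial of degree $n$.

For a line $\ell$ tangent to the unit sphere, put $\mathcal I(P,\ell)=\int_\ell|x|^{-2n-4}P$. Then
$$\mathcal I(P,\ell)=\lim_{r\to\infty}r^{n+3}\int_{r\ell}Q^3Z.$$
If the lemma fails, then $\mathcal I(P,\ell)\le0$ for all such $\ell$. The average of $\mathcal I(P,\ell)$ over the rotations of $\ell$ is zero, because $P$ has mean zero on spheres about the origin. Hence $\mathcal I(P,\ell)=0$ for all $\ell$.

The homogeneous harmonic polynomials of degree $n$ with this last property form a nonzero rotation-invariant subspace. By irreducibility, all of them have it. But $\operatorname{Re}(x_1+ix_2)^n$ equals $1$ on the line $\{x_1=1,\ x_2=0\}$, a contradiction. ∎

**Lemma 5.** *There are distinct frequencies $k_1,\dots,k_N>\Lambda$ and functions $g_m\in B$ such that, with $\phi_m=\Phi_{k_m}g_m$, the functionals*
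$$\pi_m(Z)=\int Q^3|\phi_m|^2Z$$
*span the dual space $\mathcal N'$ and satisfy $\sum_m\pi_m=0$ on $\mathcal N$.*

*Proof.* Fix $0\ne Z\in\mathcal N$ and a line as in Lemma 4, with unit direction $\nu$. After perturbing the line, we may assume that the vectors $\gamma\nu$, $\gamma\in\Gamma$, are distinct. Let $x_\perp$ be the projection of $x$ on $\nu^\perp$. Choose a function $\alpha$ on $\nu^\perp$, with $\hat\alpha\in C_c^\infty$, such that $|\alpha|^2$ is concentrated near the point where the line meets $\nu^\perp$. Then the functional
$$\pi_Z(Z')=|\Gamma|\int Q^3Z'\,|\alpha(x_\perp)|^2\,dx\qquad(Z'\in\mathcal N)$$
satisfies $\pi_Z(Z)>0$. For large $k$, define a beam and its symmetrization by
$$\beta_k(x)=\frac1{4\pi^2}\int_{\nu^\perp}e^{i(\eta+\sqrt{k^2-|\eta|^2}\,\nu)\cdot x}\,\hat\alpha(\eta)\,d\eta,\qquad h_k=\sum_{\gamma\in\Gamma}\beta_k\circ\gamma.$$
The kernel of $E_k$ is $i\sin(k|x|)/(2\pi|x|)$, so
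$$E_kg(x)=\frac{ik}{8\pi^2}\int_{\mathbb S^2}e^{ik\theta\cdot x}\,\hat g(k\theta)\,d\theta.$$
Hence $h_k=E_kg^{(k)}$ for some $\Gamma$-invariant Schwartz function $g^{(k)}$.

The functions $e^{-ik\nu\cdot x}\beta_k$ are uniformly bounded and converge pointwise to $\alpha(x_\perp)$ as $k\to\infty$. By (F2), $K_k$ has norm $O(1/k)$ on $\rho^{-1}L^2$, and therefore $\|\rho^{-1}(\Phi_kg^{(k)}-h_k)\|_2=O(1/k)$. Since $Q^3Z'=O(\rho^{-4})$, dominated convergence and the Riemann–Lebesgue lemma, which removes the cross terms, give
$$\int Q^3|\Phi_kg^{(k)}|^2Z'\to\pi_Z(Z')\qquad(Z'\in\mathcal N).$$

Finitely many of the open sets $\{\pi_Z>0\}$ cover the unit sphere of $\mathcal N$. Choosing distinct large frequencies for them, we obtain functionals $\pi_1,\dots,\pi_N$ of the stated form with $\max_m\pi_m>0$ on that sphere. By separation, the convex cone they generate is all of $\mathcal N'$. In particular it contains $-\sum\pi_m$, so $\sum c_m\pi_m=0$ for some $c_m\ge1$. Replace $g_m$ by $\sqrt{c_m}\,g_m$. ∎

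For $b\in C_b(\mathbb R)$, let
$$Ub(t,x)=\frac1{2|x|}\int_{t-|x|}^{t+|x|}b(r)\,dr.$$
This is the radial solution of $\square w=0$ with $w(t,0)=b(t)$. From now on, $B$, $Y$ and their subspaces consist of real functions, although $g_m$ and $\phi_m$ remain complex. Define
$$\mathcal F:Y_\Lambda\times Y\times C_b(\mathbb R)\to Y,\qquad\mathcal F(g,f,b)=(I-K)f-VUb-10Q^3(\Phi g)^2.$$
The equation $\mathcal F=0$ is the system (1.5) for $\phi=\Phi g$ and $\psi=Rf+Ub$.

**Proposition 6.** *The map $\mathcal F$ has a zero $z_0$ at which its derivative is surjective.*

*Proof.* Let $g_0=\operatorname{Re}\sum e^{ik_mt}g_m$. By (2.3) with $\varepsilon=0$, we have $\Phi g_0=\operatorname{Re}\sum e^{ik_mt}\phi_m$. Thus $10Q^3(\Phi g_0)^2$ is the sum of $5Q^3\sum|\phi_m|^2$ and finitely many terms with nonzero frequencies. The first term annihilates $\mathcal N$ by Lemma 5, and $Ub=b$ for constant $b$. So Lemma 3(b) and (c) give a zero $z_0=(g_0,f_0,b_0)$.

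The derivative at $z_0$ is
$$L(g,f,b)=(I-K)f-VUb-20Q^3\,\Phi g_0\,\Phi g.$$
By Lemma 3(b) and a partition of unity, it suffices to show that the range of $L$ contains $Y([-\varepsilon,\varepsilon])$ for one $\varepsilon>0$.

Let $a\in C_b(\mathbb R;\mathbb R^N)$, $f$ and $b$ have spectrum in $[-\varepsilon,\varepsilon]$, and take $g=\operatorname{Re}\sum a_m(t)e^{ik_mt}g_m$. Then $\Phi g=\operatorname{Re}\sum e^{ik_mt}\psi_m$, where $\psi_m$ has spectrum in $[-\varepsilon,\varepsilon]$. By (2.3), $|\psi_m-a_m\phi_m|\lesssim\varepsilon\|a\|_\infty$. The part of $L(g,f,b)$ with spectrum in $[-\varepsilon,\varepsilon]$ is
$$A(a,f,b)=(I-K)f-VUb-10Q^3\sum_m\operatorname{Re}(\overline{\phi_m}\,\psi_m).$$
The other terms have spectrum within $\varepsilon$ of the nonzero numbers of the form $\pm k_m\pm k_n$. For small $\varepsilon$ they lie in the range of $I-K$. Hence the range of $L$ contains the range of $A$.

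By (F4), $|Ub-b|\le\min(2,\varepsilon|x|)\|b\|_\infty\le(2\varepsilon\rho)^{1/2}\|b\|_\infty$. Together with (2.2), this shows that $A$ is within $O(\varepsilon^{1/2})$, in operator norm, of
$$A_0(a,f,b)=(I-K_0)f-bV-10Q^3\sum_ma_m|\phi_m|^2.$$
The operator $A_0$ acts at each time separately. As a map $\mathbb R^N\times B\times\mathbb R\to B$ it is onto, by Lemma 3(c) and because the $\pi_m$ span $\mathcal N'$. Its kernel is finite-dimensional, so it has a bounded right inverse. Applied at each time, this right inverse preserves spectra, and its norm does not depend on $\varepsilon$. Thus $A$ maps onto $Y([-\varepsilon,\varepsilon])$ when $\varepsilon$ is small. ∎

## 4. Proof of Theorem 2

Let $T\ge2$, and let $s(t)$ be a path as in Theorem 2. We write $Q_s=Q_{s(t)}$, $V_s=5Q_s^4$ and
$$\tau=T+|t|,\qquad\omega=\tau^{-2/3},\qquad\mu=\min(1,\rho/\tau)^{2/3}.$$
Let $z=(g,f,b)$ range over the ball of radius $2$ about $z_0$. Constants are independent of $z$, $T$ and the path. The symbol $o(1)$ denotes a quantity that tends to zero as $T\to\infty$ and $d_*\to0$, uniformly in $z$ and the path.

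We shall define
$$u=Q_s+w_1+w_2+w_3,\qquad|w_n|\lesssim\rho^{-1}\mu^n,\tag{4.1}$$
depending affinely on $z$, such that $\omega^{-2}(\square u-u^5)=\mathcal F(z)+o(1)$ in $Y$.

### Step 1. The weight almost commutes with the potentials

The ratio $\tau(t-r)/\tau(t)$ and its reciprocal are at most $1+|r|/T$. Hence, for $n=1,2$,
$$\Big|\frac{\omega(t-r)^n}{\omega(t)^n}-1\Big|\lesssim T^{-2/3}(1+|r|)^{2n/3}.\tag{4.2}$$
By the mean value theorem, we also have
$$|s(t-r)-s(t)|+\Big|\frac{\omega(t-r)}{\omega(t)}-1\Big|\lesssim\frac{(1+|r|)^3}{\tau(t)}.\tag{4.3}$$
For $h\in Y$ and $n=1,2$, (4.2) and (2.1) give
$$|\omega^{-n}R(\omega^nh)-Rh|\lesssim T^{-2/3}\rho^{2n/3-1}\|h\|,\qquad|R(\omega^nh)|\lesssim\rho^{-1}\mu^n\|h\|.\tag{4.4}$$
The second bound follows from the first and the trivial bound $|R(\omega^nh)|\lesssim\rho^{-1}\|h\|$. Both bounds also hold for $R^\dagger$ and $E$.

### Step 2. The first-order term

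Let $M_s=I-V_sR(1-\chi)$. The operator $\chi$ has a Schwartz kernel, and $|V_s-V|\lesssim d_*\rho^{-4}$. So (4.2) and (4.4) show that
$$\omega^{-n}M_s\,\omega^n=M+o(1)\quad\text{in operator norm on }Y,\qquad n=1,2.$$
Thus, for large $T$ and small $d_*$, $M_s$ has a uniformly bounded inverse on each space $\omega^nY$, normed by $\|\omega^{-n}\,\cdot\,\|$. Put
$$v=E(\omega g),\qquad F=M_s^{-1}(V_sv)\in\omega Y,\qquad w_1=v+RF.$$
By (4.4), $\omega^{-1}F=M^{-1}VEg+o(1)$ in $Y$, and hence
$$|w_1|\lesssim\rho^{-1}\mu,\qquad|\omega^{-1}w_1-\Phi g|\le o(1)\,\rho^{-1/3}.\tag{4.5}$$

The definition of $F$ says that $F=V_s\tilde w$, where $\tilde w=v+R(1-\chi)F=O(\omega)$. Therefore
$$(\square-V_s)w_1=-V_sR\chi F.$$
To estimate $\chi F$, apply $\chi$ to $F=V_s\tilde w$. Since $\chi g=0$, we get
$$M_s\chi F=V_sE\big([\chi,\omega]g\big)+[\chi,V_s]\tilde w.$$
By (4.3), both $[\chi,\omega]g$ and $[\chi,V_s]\tilde w$ are bounded by a constant times
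$$\tau^{-1}\omega\rho^{-7/2}\le T^{-1/3}\omega^2\rho^{-7/2}.$$
By (4.4), $M_s\chi F$ is therefore $o(1)$ in $\omega^2Y$. The operator $M_s$ is injective on $\omega Y$, which contains $\chi F$, and it is uniformly invertible on $\omega^2Y\subset\omega Y$. So $\chi F$ is also $o(1)$ in $\omega^2Y$. Using (4.4) again, we obtain
$$\omega^{-2}(\square-V_s)w_1=o(1)\quad\text{in }Y.\tag{4.6}$$

### Step 3. The second-order term

Put
$$w_2=R(\omega^2f)+U(\omega^2b).$$
For $|x|\le\tau/2$ we have $|U(\omega^2b)|\lesssim\omega^2$. For $|x|\ge\tau/2$ we have $|U(\omega^2b)|\lesssim\|\omega^2\|_1/|x|\lesssim\rho^{-1}$. With (4.4), this gives $|w_2|\lesssim\rho^{-1}\mu^2$. These two bounds and (4.2) also give
$$|\omega^{-2}U(\omega^2b)-Ub|\lesssim\min\big(\rho^{1/3},\,T^{-2/3}\rho^{4/3}\big)\le T^{-1/9}\rho^{1/2}.$$
Since $\square w_2=\omega^2f$, this estimate and (4.4) yield
$$\omega^{-2}(\square-V_s)w_2=(I-K)f-VUb+o(1)\quad\text{in }Y.\tag{4.7}$$

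### Step 4. The motion of the core is of third order

Put $h=Q_s^5$ and $w_3=Rh-Q_s$, so that $\square(Q_s+w_3)=Q_s^5$. By (1.3), all the $Q_s$ have the same monopole. So (1.6) gives $Q_s=R_0h$ and $\int\partial_th\,dy=0$. With $r=|x-y|$, it follows that
$$w_3(t,x)=\int\frac{h(t-r,y)-h(t,y)+r\,\partial_th(t,y)}{4\pi r}\,dy.$$
By (1.4), the numerator is $O(r^2\tau^{-2}\rho(y)^{-5})$. This follows from Taylor's formula when $r\le\tau/2$, and by bounding each term separately when $r\ge\tau/2$. Hence $|w_3|\lesssim\rho\tau^{-2}$. We also have the trivial bound $|w_3|\lesssim\rho^{-1}$, so $|w_3|\lesssim\rho^{-1}\mu^3$. This completes the definition (4.1).

### Step 5. Solving the equation

Expanding $u^5$ and using (4.1) and $\mu\le1$, we find
$$\square u-u^5=(\square-V_s)w_1+(\square-V_s)w_2-10Q_s^3w_1^2+O(\rho^{-5}\mu^3).$$
Since $\mu^3\le(\rho/\tau)^{3/2}$, the last term is $O(T^{-1/6}\omega^2\rho^{-7/2})$. By (4.5)–(4.7),
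$$\widetilde{\mathcal F}(z):=\omega^{-2}(\square u-u^5)=\mathcal F(z)+o(1)\quad\text{in }Y.$$
The function $u$ is affine in $z$, so $\widetilde{\mathcal F}-\mathcal F$ is a polynomial of degree at most five on each line. The supremum of such a polynomial on $[-1,1]$ controls its derivative at $0$. Hence $\widetilde{\mathcal F}-\mathcal F$ has Lipschitz constant $o(1)$ on the unit ball about $z_0$.

We finish with Graves's form of Newton's method [12]. Let $L=\mathcal F'(z_0)$. By Proposition 6 and the open mapping theorem, there is $C_0$ such that every $h\in Y$ has a preimage under $L$ of norm at most $C_0\|h\|$. Fix $r_0\in(0,1)$ small, and then take $T_*$ large and $d_*$ small. We can arrange that $\widetilde{\mathcal F}-L$ has Lipschitz constant at most $1/(2C_0)$ on $\{\|z-z_0\|\le r_0\}$, and that $2C_0\|\widetilde{\mathcal F}(z_0)\|\le r_0$. Choose successively $z_{n+1}$ with
$$L(z_{n+1}-z_n)=-\widetilde{\mathcal F}(z_n),\qquad\|z_{n+1}-z_n\|\le C_0\|\widetilde{\mathcal F}(z_n)\|.$$
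By induction, the $z_n$ stay in this ball and $\|\widetilde{\mathcal F}(z_{n+1})\|\le\frac12\|\widetilde{\mathcal F}(z_n)\|$. They converge to a zero of $\widetilde{\mathcal F}$.

The corresponding $u$ is real, continuous and $\Gamma$-invariant, and it solves $\square u=u^5$ in distributions. Since $|u|\lesssim\rho^{-1}$, it belongs to $L^5_{t,\rm loc}L^{10}_x$.

### Step 6. Energy and scattering

We use the classical estimate
$$\Big\|\int e^{\pm itD}h(t)\,dt\Big\|_{L^2_x}\lesssim\|\rho h\|_{L^2_{t,x}}.\tag{4.8}$$
To see it, let $\tilde h$ be the space-time Fourier transform of $h$. The square of the left side is a constant times $\int_0^\infty\int_{|\xi|=k}|\tilde h(\mp k,\xi)|^2\,dS\,dk$. Now apply the trace inequality $\int_{|\xi|=k}|\varphi|^2\,dS\le2\|\varphi\|_2\|\nabla\varphi\|_2$ and Plancherel's theorem.

Call a function $w$ *radiative* if $\vec w\in C(\mathbb R;\mathcal H)$, $\sup_t\|\vec w(t)\|_{\mathcal H}\lesssim T^{-1/6}$, and $\vec w$ is asymptotic in $\mathcal H$ to a free wave as $t\to\infty$. Each part of $u-Q_s$ is radiative:

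- If $h$ is one of $\omega g$, $F$ and $\omega^2f$, then $\|\rho h\|_{L^2_{t,x}}\lesssim\|\omega\|_2\lesssim T^{-1/6}$. By Kirchhoff's formula, $Rh$ and $R^\dagger h$ are the Duhamel integrals of $h$ from $-\infty$ and $+\infty$. Applying (4.8) to the restrictions of $h$ to time intervals shows that these integrals converge in $\mathcal H$ and are radiative.
- By d'Alembert's formula, $U(\omega^2b)$ is a free wave with norm $\sqrt{2\pi}\,\|\omega^2b\|_2\lesssim T^{-5/6}$ in $\mathcal H$.
- The function $w_3$ vanishes for $t\le0$ and solves $\square w_3=-\partial_t^2Q_s$. By (1.3) and (1.4), this source has norm $O(1/T)$ in $L^1_tL^2_x$, so the energy inequality applies.

Finally, $(Q_s,\partial_tQ_s)$ is continuous in $\mathcal H$, and $\|\partial_tQ_s\|_2\lesssim1/\tau$. Theorem 2 follows. ∎

## 5. Proof of Theorem 1

Let $Q$ be a sign-changing stationary state with $Q^*(0)\ne0$.

### Step 1. A curve that changes shape

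For $i\in\{1,2,3\}$ and small $s$, put
$$Q_s(x)=\frac{c_s}{|x|}\,Q^*\Big(se_i+c_s^2\frac{x}{|x|^2}\Big),\qquad c_s=\frac{Q^*(0)}{Q^*(se_i)}.\tag{5.1}$$
Then $Q_s=\sigma_sQ$ for a smooth curve $\sigma_s$ in $G$ with $\sigma_0=\mathrm{id}$. In the coordinate $x/|x|^2$ near $\infty$, the point $\sigma_s^{-1}(\infty)$ is $se_i$. The functions $Q_s$ and $Q_s^*$ are smooth in $(s,x)$, and $Q_s^*(0)=Q^*(0)$ for all $s$. This gives (1.3).

Let $\mathcal T$ be the tangent space of $\mathrm{Sim}\cdot Q$ at $Q$. We claim that $\partial_sQ_s|_{s=0}\notin\mathcal T$ for at least one $i$.

First, the stabilizer $G_Q\subset G$ of $Q$ is compact. Indeed, it is closed, and any sequence in it can be written as $S_nO_n$ with $S_n\in\mathrm{Sim}$ and $O_n\in O(4)$. Along a subsequence $O_n\to O$, and then $S_nOQ\to Q\ne0$. By (F5), $S_n$ has a convergent subsequence.

Now suppose that the claim fails. For each $i$, choose a smooth curve $S_s$ in $\mathrm{Sim}$ with $S_0=\mathrm{id}$ and $\partial_s(S_sQ)=\partial_sQ_s$ at $s=0$. The derivative of $S_s^{-1}\sigma_s$ at $s=0$ annihilates $Q$, so it belongs to the Lie algebra of $G_Q$. It moves $\infty$ with velocity $-e_i$ in the coordinate $x/|x|^2$. Thus the orbit $G_Q\cdot\infty$ is open in $\mathbb S^3$. It is also compact, so it is all of $\mathbb S^3$. But $G_Q$ preserves the zero set of the function $q$ on $\mathbb S^3$ that corresponds to $Q$. This set is nonempty and does not contain $\infty$, a contradiction.

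After permuting the coordinates, we may assume that the claim holds for $i=3$, and we fix this curve. Then
$$\operatorname{dist}_{\dot H^1}(Q_s,\mathrm{Sim}\cdot Q)\gtrsim|s|\quad\text{for small }s.\tag{5.2}$$
Otherwise $\|Q_{s_n}-S_nQ\|_{\dot H^1}=o(|s_n|)$ for some $0\ne s_n\to0$ and $S_n\in\mathrm{Sim}$. By (F5), a subsequence of $S_n$ converges to some $S$ with $SQ=Q$. Replacing $S_n$ by $S_nS^{-1}$, we may assume that $S_n\to\mathrm{id}$. The smooth orbit map $S\mapsto SQ$ has constant rank, so it maps a small neighborhood of the identity onto a submanifold with tangent space $\mathcal T$ at $Q$. Thus $\partial_sQ_s|_{s=0}=\lim(S_nQ-Q)/s_n\in\mathcal T$, a contradiction.

Define
$$Q_p(x)=(1+p_3)^{1/2}\,Q_{p_1}\big((1+p_3)x-p_2e_3\big).$$
Its derivatives at $p=0$ are $\partial_sQ_s|_{s=0}$, $-\partial_3Q$ and $\frac12Q+x\cdot\nabla Q$. The first is not in $\mathcal T$. The other two are in $\mathcal T$, and they are independent because both are nonzero and only the last has nonzero monopole. So $Q_p$ is a smooth chart for small $|p|$, and $Q_{(de,0)}=Q_d$.

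### Step 2. The solution

Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put $T=d^{-18}$ and
$$s(t)=d\,\zeta(t/T)\sin^2\Big(\frac\pi2\log_4(d^5t)\Big),\qquad p(t)=(s(t),0,0),$$
with $s(t)=0$ for $t\le T$. Then $|s|\le d$ and $|s^{(n)}(t)|\lesssim d\,(T+|t|)^{-n}$ for $n=1,2$. So (1.4) holds for small $d$.

Theorem 2, with $\Gamma$ trivial, gives $u$ and $v_+$ with the required asymptotics and
$$\|\vec v_+(0)\|_{\mathcal H}\le\sup_t\|\vec u(t)-(Q_{p(t)},0)\|_{\mathcal H}\lesssim T^{-1/6}=d^3.$$
In particular, $\vec u$ is bounded in $\mathcal H$. We have $p(0)=0$. For all large $k$, we also have $p(T_{2k})=0$ and $p(T_{2k+1})=(de,0)$. Together with (5.2), this proves all the displayed assertions of Theorem 1.

### Step 3. There is no fixed list of profiles

Suppose that (1.1) and (1.2) hold with $t_n=T_n$. Let $P_j\ne0$ be the first component of $\vec P_j$. Free waves tend to zero in $L^6$, so
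$$Q_{p(T_n)}=\sum_{j=1}^JS_{j,n}P_j+o_{L^6}(1).$$
In particular $J\ge1$. By (1.2), $S_{1,n}^{-1}S_{j,n}$ leaves every compact set when $j\ne1$. Hence (F5) gives
$$S_{1,n}^{-1}Q_{p(T_n)}\rightharpoonup P_1\ne0.$$
For large even $n$, the left side is $S_{1,n}^{-1}Q$. By (F5), these similarities have a convergent subsequence, so $P_1\in\mathrm{Sim}\cdot Q$. In the same way, the odd $n$ give $P_1\in\mathrm{Sim}\cdot Q_d$. This contradicts (5.2).

### Step 4. A state with the required symmetry

We recall Ding's construction [9]. On $\mathbb S^3\subset\mathbb C^2$, consider the $H^1$ functions that are odd functions of $\eta=|z_1|^2-|z_2|^2$. They are pulled back from $\mathbb S^2$ by the Hopf map, so they embed compactly in $L^6$. Hence $\int(|\nabla q|^2+\frac34q^2)$ attains its minimum among them subject to $\|q\|_6=1$.

Replacing a minimizer $q$ by $\operatorname{sgn}(\eta)|q|$, we may assume that $q\ge0$ where $\eta>0$. By the principle of symmetric criticality, a positive multiple of $q$ solves $(-\Delta_{\mathbb S^3}+\frac34)q=q^5$. By the strong maximum principle, it is positive on the connected set $\{\eta>0\}$.

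Stereographic projection from the point $(1,0)$ now gives a sign-changing stationary state $Q$ with nonzero monopole that is even in each of $x_1,x_2,x_3$. This symmetry survives the permutation of coordinates in Step 1. So the curve (5.1) with $i=3$ and the chart $Q_p$ are even in $x_1$ and in $x_2$. In Step 2 we take for $\Gamma$ the group generated by these two reflections, and then $u$ has the same symmetry. This completes the proof of Theorem 1. ∎
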